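\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{main}{Theorem \ref{thm:main}}
\newtheorem*{GS}{Goldberg--Seymour Theorem}
\newtheorem*{VAL}{Vizing's Adjacency Lemma}

\newcommand{\W}{\mathcal{W}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\vph}{\varphi}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\ }

\title{Spare colors and an adjacency theorem for multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

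\begin{abstract}
The Goldberg--Seymour Theorem determines the chromatic index of a multigraph,
except that it does not distinguish $\Delta$ from $\Delta+1$. For simple graphs,
the basic tool for making this distinction is Vizing's Adjacency Lemma, which is
false for multigraphs. We show that if the chromatic index of a multigraph exceeds
its rounded-up fractional chromatic index, then Vizing's conclusion holds, up to an
error of $4\Delta^{15/16}$, at some vertex of nearly maximum degree. So the two
parameters are equal whenever the vertices of nearly maximum degree are pairwise
nonadjacent. As a consequence, the constant $\frac56$ in a bound of Cranston and
Rabern, which compares these parameters in terms of the maximum degree of the line
graph, can be lowered to $\frac34+o(1)$. The proof extends Tashkinov trees to
vertices at which no color is missing.
\end{abstract}

\section{Overview}

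Our graphs may have parallel edges, but no loops. A graph $G$ has $\card G$
vertices, $\size G$ edges, and maximum multiplicity $\mu(G)$. Put
\[
\W(G)=\max_{H\subseteq G,\ \card H\ge2}\ceil{\frac{\size H}{\floor{\card H/2}}}.
\]
By Edmonds' matching polytope theorem~\cite{Edmonds}, $\max\set{\Delta(G),\W(G)}$ is
the fractional chromatic index of $G$, rounded up. We call $G$ \emph{exact} if
$\chi'(G)$ equals this lower bound.

On the way to their $\frac56$-Theorem, Cranston and Rabern~\cite[Corollary~14]{CR}
proved that a graph with line graph $Q$ is exact whenever
$\chi(Q)>\frac{5\Delta(Q)+8}6$. They developed their methods with an eye to the
conjecture of Goldberg~\cite{Goldberg} and Seymour~\cite{Seymour}. That conjecture
has since been proved by Chen, Jing, and Zang~\cite{CJZ}, and a shorter proof appears
in~\cite{CHYZ}.

\begin{GS}
If $G$ is not exact, then $\chi'(G)=\Delta(G)+1$.
\end{GS}

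What remains is to understand which graphs are exact. A full answer is unlikely, as
the problem is NP-hard~\cite{Holyer}. Recent work on multigraphs with
$\chi'=\Delta+1$ treats their average degree~\cite{CMSW} and the dense
case~\cite{CFS}. For simple graphs the classical tool is the following lemma of
Vizing~\cite{Vizing}, of which we state a slightly weakened form. A graph is
\emph{critical} if deleting any edge lowers its chromatic index.

\begin{VAL}
Let $G$ be a critical simple graph with $\chi'(G)=\Delta(G)+1$. If
$1\le d<\Delta(G)$, then every vertex has fewer than $d$ neighbors of degree at
most~$d$.
\end{VAL}

With parallel edges this fails badly. The triangle with multiplicities $a,a,1$ is
critical, with $\chi'=\Delta+1=2a+1$. But for $a\ge2$ its only vertex of maximum
degree sends $2a$ edges to vertices of degree $a+1$. This triangle is exact, however.
Our main result says that only an exact graph can violate Vizing's conclusion in this
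way at all of its vertices of large degree.

\begin{main}[Adjacency Theorem]
Let $G$ be a graph that is not exact, let $k=\chi'(G)-1$, and let $g=4k^{15/16}$.
Then $G$ has a vertex $v$ with $d(v)>k-g$ such that, for every $d\ge0$, fewer than
$d+g$ edges join $v$ to vertices of degree at most $d$.
\end{main}

Here $k=\Delta(G)$ by the Goldberg--Seymour Theorem, although our proof does not use
this. The error term depends on neither $\card G$ nor $\mu(G)$. In contrast, arguments
that use only Vizing fans lose a term of order $\mu(G)$; see~\cite{SSTF}. In
Section~\ref{sec:line} we deduce that a graph $G$ with line graph $Q$ is exact under
each of the following conditions.
\begin{enumerate}
\item[(i)] No two vertices of degree more than $\Delta(G)-8\Delta(G)^{15/16}$ are
adjacent.
\item[(ii)] $\chi(Q)\ge\frac12\bigl(\Delta(Q)+\mu(G)+3\bigr)+6\Delta(Q)^{15/16}$.
\item[(iii)] $\chi(Q)\ge\frac14\bigl(3\Delta(Q)+6\bigr)+3\Delta(Q)^{15/16}$.
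\end{enumerate}
Conditions (i) and (ii) are best possible apart from their error terms, and (iii)
improves the result of Cranston and Rabern when $\Delta(Q)$ is large. We have not been
able to reduce the error terms to constants. So our results have content only for
large degrees, and they complement the Goldberg--Seymour Theorem without implying it.

The method of Tashkinov trees~\cite{Tashkinov} underlies both~\cite{CR}
and~\cite{CJZ}. It needs a missing color at each vertex of the tree, and this is why
it has been confined to palettes of at least $\Delta+1$ colors. Our new idea is to
create a missing color where it is needed, by moving one end of an edge. We color the
altered graph, and then we move the edges back. This last step is possible because the
whole argument touches only a few color classes.

Section~\ref{sec:prelim} contains definitions and a lemma on fans. In
Section~\ref{sec:spare} we show how to create missing colors, and in
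Section~\ref{sec:trees} we prove a version of Tashkinov's Lemma that uses them. We
prove the Adjacency Theorem in Section~\ref{sec:main}.

\section{Fans and Tashkinov trees}\label{sec:prelim}

Consider a proper coloring of some of the edges of a graph, with colors
$1,\dots,k$. A vertex \emph{misses} a color if no incident edge has that color. An
\emph{$\alpha,\beta$-component} is a component of the spanning subgraph formed by the
edges colored $\alpha$ or $\beta$. It is a path, possibly a single vertex, or a
cycle. To \emph{swap} it is to exchange $\alpha$ and $\beta$ on its edges.

A vertex set $X$ is \emph{elementary} if no two of its vertices miss the same color.
An edge \emph{leaves} $X$ if it has exactly one end in $X$. The set $X$ is
\emph{closed} if no edge leaving it has a color missed by a vertex of $X$.

Suppose that $e$ is the only uncolored edge. A \emph{Tashkinov tree} is a sequence
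\[
T=(y_0,e_1,y_1,\dots,e_t,y_t)
\]
of distinct vertices and edges, with $t\ge1$, such that $e_1=e=y_0y_1$ and, for each
$i\ge2$, the edge $e_i$ joins $y_i$ to an earlier vertex and has a color that some
earlier vertex misses. We write $T_j$ for the initial segment that ends at $y_j$. A
color is \emph{used on $T_j$} if it is the color of an edge of $T_j$. We call $T$
\emph{bad} if $V(T)$ is not elementary.

The next lemma is Vizing's fan argument~\cite{Vizing}, stated so as to record which
color classes change. Suppose that $vu$ is uncolored. A \emph{$\beta$-chain} is a
sequence $u=x_1,\dots,x_m$ of distinct neighbors of $v$, with $m\ge1$, such that for
each $i<m$ some edge $vx_{i+1}$ has a color $\gamma_i\ne\beta$ that $x_i$ misses.

\begin{lem}\label{lem:fan}
Let $\psi$ be a $k$-edge-coloring of $H-f$, where $f=vu$, and let $v$ miss $\alpha$.
Suppose that two $\beta$-chains end at distinct vertices, both of which miss $\beta$.
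Then $H$ has a $k$-edge-coloring that differs from $\psi$ only in the classes of
$\alpha$, $\beta$, and the colors $\gamma_i$ of one of these chains.
\end{lem}

\begin{proof}
We first arrange that the last vertex of one chain misses $\alpha$. This is already
so if $\alpha=\beta$. Otherwise, $v$ and the two last vertices are each incident to at
most one edge colored $\alpha$ or $\beta$, so they do not all lie in one
$\alpha,\beta$-component. Choose a chain $x_1,\dots,x_m$ such that the component of
$x_m$ avoids $v$, and swap that component. Now $v$ and $x_m$ both miss $\alpha$. The
chain is intact, since no $\gamma_i$ is $\alpha$ or $\beta$. Give color $\alpha$ to
the edge $vx_m$, and color $\gamma_i$ to the edge $vx_i$ for each $i<m$, where $vx_1$
is the edge $f$.
\end{proof}

\section{Spare colors}\label{sec:spare}

From now until the end of Section~\ref{sec:main}, we suppose that the Adjacency
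Theorem fails for a graph $G_0$. So $\chi'(G_0)=k+1$, while $\Delta(G_0)\le k$ and
$\W(G_0)\le k$. Also, each vertex $v$ of degree more than $k-g$ has a number
$d_v\ge0$ such that at least $d_v+g$ edges join $v$ to vertices of degree at most
$d_v$. Thus $d_v\le k-g$, and
\begin{equation}\label{eq:hyp}
\text{at most $k-d_v-g$ edges join $v$ to vertices of degree more than $d_v$.}
\end{equation}
Statement~\eqref{eq:hyp} is preserved by deleting edges. Let $G$ be a critical
subgraph of $G_0$ with $\chi'(G)=k+1$. Degrees now refer to $G$ unless we say
otherwise. Fix an edge $e$ of $G$ and a $k$-edge-coloring $\vph$ of $G-e$.

We have $g\le k$, since otherwise every vertex would need a number $d_v$ with
$0\le d_v\le k-g$. Hence $k^{1/8}\ge16$. Put
\[
q=\floor{k^{1/8}/3},\qquad h=k/q,\qquad L=4q^2.
\]
Then $q\ge5$ and $k^{1/8}/4\le q\le k^{1/8}/3$. These bounds give $h\ge3^8q^7$ and
$g\ge2h\sqrt q$, and therefore
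\begin{equation}\label{eq:par}
h\ge10qL^3,\qquad g>4h,\qquad (g-2h)^2>kh.
\end{equation}

A vertex is \emph{high} if its degree is more than $k-h$, and \emph{low} otherwise.
Let $v$ be high, and let $U_v$ be the set of its neighbors of degree at most $d_v$.
Each vertex of $U_v$ is low, and in fact misses at least $g$ colors under $\vph$.
By~\eqref{eq:hyp}, more than $d_v+g-h$ edges join $v$ to $U_v$, and at most one of
them is uncolored.

For $u,u'\in U_v$, a \emph{witness} for $(u,u')$ is a color that, under $\vph$, is
missed by $u$ and appears on an edge $vu'$. Note that this forces $u\ne u'$. Since $u$
misses at least $k-d_v$ colors,
\begin{equation}\label{eq:wit}
\text{for each $u\in U_v$, the pairs $(u,u')$ have more than $g-h-1$ witnesses in all.}
\end{equation}
Form a digraph $D_v$ on $U_v$, with an arc $u\to u'$ when $(u,u')$ has at least $h$
witnesses. The head of an arc is joined to $v$ by at least $h$ edges. So every directed
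cycle in $D_v$ has length at most $q$.

We now give each vertex $v$ a set $C(v)$ of at least $h$ colors, and a vertex $a(v)$
called its \emph{anchor}. If $v$ is high, we also define how to \emph{detach} an edge
at $v$ whose color under $\vph$ lies in $C(v)$.
\begin{description}
\item[Type 0: $v$ is low.] Let $C(v)$ be the set of colors that $v$ misses under
$\vph$, and let $a(v)=v$.
\item[Type 1: $v$ is high and $D_v$ has a directed cycle.] Fix such a cycle
$u_1\to\dots\to u_m\to u_1$. Let $C(v)$ be the set of witnesses for $(u_m,u_1)$, and
let $a(v)=u_m$. An edge $f$ at $v$ with $\vph(f)\in C(v)$ joins $v$ to $u_1$. To
detach $f$, we replace it by a new edge $f^*$ joining $u_m$ to $u_1$.
\item[Type 2: $v$ is high and $D_v$ is acyclic.] Let $C(v)$ be the set of colors on
the edges from $v$ to the sinks of $D_v$, and let $a(v)=v$. To detach such an edge, we
delete it.
\end{description}
We check that $\card{C(v)}\ge h$ in Type~2. If $D_v$ has an arc, then some sink is the
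head of an arc, and the witnesses for this arc lie in $C(v)$. If $D_v$ has no arc, then
every vertex of $U_v$ is a sink, and $\card{C(v)}>g-h-1\ge h$.

A detached edge has exactly one high end, and a new edge has two low ends. In
particular, detaching edges never raises the degree of a high vertex.

A \emph{state} is a triple $(H,\psi,Z)$, where $Z$ is a set of colors, such that
\begin{enumerate}
\item[(S1)] $H$ is obtained from $G$ by detaching at most $2\card Z$ edges;
\item[(S2)] $\psi$ is a $k$-edge-coloring of $H-e$ or of $H$; and
\item[(S3)] each color outside $Z$ is on exactly the same edges under $\psi$ as under
$\vph$.
\end{enumerate}
For example, $(G,\vph,\emptyset)$ is a state. We still have a state after enlarging
$Z$, or after a recoloring that changes only the classes of colors in $Z$. Our first
lemma shows that detaching a few edges does not help to color $e$.

\begin{lem}\label{lem:undo}
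In every state with $\card Z\le2L^3$, the edge $e$ is uncolored.
\end{lem}

\begin{proof}
Suppose that $\psi$ colors all of $H$. We restore the detached edges one at a time,
keeping all edges colored and preserving (S3). Each restoration will add at most $q+1$
colors to $Z$. So by (S1) and~\eqref{eq:par}, at all times
\[
\card Z\le2L^3+4L^3(q+1)\le h-1.
\]
At the end we have a $k$-edge-coloring of $G$, which is a contradiction.

Let $f=vu$ be a detached edge, where $v$ is high. Put $f$ back, uncolored, and delete
$f^*$ if it exists. Now $v$ has degree at most $k$, so it misses some color $\alpha$.

First suppose that $v$ has Type~1, so $u=u_1$. Let $\beta$ be the color that $f^*$
had. Then $u_1$ and $u_m$ both miss $\beta$, and $\beta\in Z$ by (S3). Each arc
$u_i\to u_{i+1}$ has a witness outside $Z$. By (S3), these witnesses make
$u_1,\dots,u_m$ a $\beta$-chain. The single vertex $u_1$ is another $\beta$-chain. So
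Lemma~\ref{lem:fan} colors $f$, and in all we have changed at most $m+1\le q+1$ color
classes.

Now suppose that $v$ has Type~2, so $u$ is a sink of $D_v$. By~\eqref{eq:wit}, the
pairs $(u,u')$ have more than $g-2h$ witnesses outside $Z$, and each pair has fewer
than $h$ of them. So more than $(g-2h)/h$ vertices $u'$ have such a witness. Each of
these vertices misses at least $g-\card Z>g-2h$ colors. By~\eqref{eq:par}, two of them,
say $x$ and $y$, miss a common color $\beta$. The witnesses outside $Z$ for $(u,x)$ and
$(u,y)$ appear at $x$ and $y$, respectively, so they differ from $\beta$. Thus $u,x$
and $u,y$ are $\beta$-chains, and Lemma~\ref{lem:fan} colors $f$ by changing at most
three color classes.
\end{proof}

\begin{lem}[Spare Color Lemma]\label{lem:spare}
Let $(H,\psi,Z)$ be a state with $\card Z\le2L^3$.
\begin{enumerate}
\item[(a)] For each vertex $v$, there are a color $\gamma\notin Z$ and a state
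$(H',\psi',Z\cup\set\gamma)$ in which $v$ misses $\gamma$. The two states differ only in
their edges colored $\gamma$.
\item[(b)] For each set $Y$ of $L$ vertices, there are such a color and such a state in
which two vertices of $Y$ miss $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:par}, every set $C(v)\setminus Z$ has at least $h/2$ colors.

For (a), choose $\gamma\in C(v)\setminus Z$, and recall that the class of $\gamma$ is
the same as under $\vph$. If $v$ has Type~0, then $v$ already misses $\gamma$.
Otherwise, detach the edge $f$ at $v$ with color $\gamma$. In Type~1, give $f^*$ the
color $\gamma$. This is proper, because $a(v)$ missed $\gamma$.

For (b), note that $Lh/2=2qk$. So some color $\gamma$ lies in $C(v)\setminus Z$ for at
least $2q$ vertices $v\in Y$. A vertex of Type~1 is joined to its anchor by at least $h$
edges of $G$, so each vertex is the anchor of at most $q+1$ vertices. Hence two of our
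$2q$ vertices, say $v$ and $v'$, have different anchors. Perform the operation from (a),
with color $\gamma$, at both $v$ and $v'$. The edges that we detach are distinct members
of one matching, so they are disjoint. A vertex can gain the color $\gamma$ only if it is
the anchor of whichever of $v,v'$ have Type~1, and these anchors are distinct. So the
coloring is proper. Finally, a vertex of Type~0 is its own anchor, so it does not gain
$\gamma$ from the operation at the other vertex. Thus $v$ and $v'$ both miss $\gamma$.
\end{proof}

When we apply part (a), we say that we \emph{take a spare color $\gamma$ at $v$}. A
\emph{tree of the state} $(H,\psi,Z)$ is a Tashkinov tree in $H$, with respect to $\psi$,
that has at most $L$ vertices and uses only colors in $Z$. It remains a tree of the state
after either part of Lemma~\ref{lem:spare} is applied, and it does not use the new color.

\section{Tashkinov trees with spare colors}\label{sec:trees}

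In this section we show that the trees of a state are elementary. The double induction is
Tashkinov's~\cite{Tashkinov}; see also~\cite[Chapter~5]{SSTF}. We cannot quote his lemma,
since our graph may have vertices of degree $k$, and since we must count the color classes
that change. On the other hand, spare colors remove most of the usual case analysis.

The \emph{index} of $T=(y_0,e_1,\dots,y_t)$ is the least $r\ge0$ such that
$e_i=y_{i-1}y_i$ for all $i>r$. We compare trees by the pair $(r,t)$, ordered
lexicographically. Note that a proper initial segment of $T$ is smaller than $T$.

\begin{lem}\label{lem:round}
Let $T$ be a bad tree of a state with $\card Z\le2L^3-L-2$. By adding at most $L+2$ colors
to $Z$, we can reach a state that has a smaller bad tree.
\end{lem}

\begin{proof}
Suppose not. Let $T=(y_0,e_1,\dots,y_t)$ have index $r$. By definition, $r\ne1$. If $r=2$,
then exchanging the names of $y_0$ and $y_1$ gives a bad tree of index $0$. So $r=0$ or
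$r\ge3$.

We will change the state in four steps, which add at most $2$, $2$, $t-1$, and $1$ colors
to $Z$. If Step~2 adds two colors, then the proof stops there. So in all we add at most
$t+3\le L+2$ colors. By our assumption, no state that we consider has a smaller bad tree.
We use the following claim several times.

\step{Claim}{Suppose that $T$ is a tree of the current state and that $i<j<t$. Let $y_i$
miss $\alpha$ and let $y_j$ miss $\beta$, where $\alpha,\beta\in Z$ and $\alpha$ is not used
on $T_j$. Then $y_i$ and $y_j$ are the two ends of an $\alpha,\beta$-component. Moreover,
$T$ remains a Tashkinov tree after any $\alpha,\beta$-component is swapped.}

Since $T_j$ is smaller than $T$, the set $V(T_j)$ is elementary. So $\alpha\ne\beta$, and no
vertex before $y_j$ misses $\beta$. Hence $\beta$ is not used on $T_j$ either, and no swap
can stop $T_j$ from being a Tashkinov tree. If the component of $y_j$ avoided $y_i$, then
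swapping it would make $T_j$ bad. This proves the first statement. It follows that, after any
swap, each of $\alpha$ and $\beta$ is still missed by a vertex of $T_j$. All edges of $T$ with
these colors come after $y_j$, so the second statement holds too.

In the setting of the Claim, suppose that $y_t$ misses $\alpha$ or $\beta$. Then $y_t$ is not
an internal vertex of the path from $y_i$ to $y_j$, so it lies in a different component.

\step{Step 1}{We arrange that $y_0$ and $y_t$ miss a common color $\beta\in Z$.}

Since $V(T_{t-1})$ is elementary and $T$ is bad, some color $\gamma$ is missed by $y_t$ and by
a vertex $y_i$ with $i<t$. Add $\gamma$ to $Z$. If $i=0$, let $\beta=\gamma$. Otherwise take a
spare color $\beta$ at $y_0$, and swap the $\beta,\gamma$-component of $y_t$. By the Claim,
applied to $y_0$ and $y_i$, this component avoids $y_0$, and $T$ remains a Tashkinov tree.

\step{Step 2}{We arrange that $y_0$ and $y_t$ miss a common color $\alpha\in Z$ that is not
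used on $T_r$.}

Take a spare color $\alpha$ at $y_0$, and let $P$ be the $\alpha,\beta$-component of $y_t$. It
is a path starting at $y_t$. It avoids $y_0$, since $y_0$ misses both colors.

Suppose that $r\ge3$ and that $P$ meets $T_{r-1}$. Let $z$ be the first vertex of $T_{r-1}$
along $P$. Start with $T_{r-1}$ if $z=y_{r-1}$, and with $T_{r-2}$ otherwise, and append the
subpath of $P$ from $z$ back to $y_t$. As $y_0$ misses $\alpha$ and $\beta$, the result is a
Tashkinov tree $T'$ that uses only colors in $Z$. Its index is at most $r-1$, and it is bad
because $y_0$ and $y_t$ miss $\beta$. If $T'$ has more than $L$ vertices, then keep only its
first $L$ vertices, and apply Lemma~\ref{lem:spare}(b) to make this initial segment bad. Either
way we have a smaller bad tree of a state, a contradiction.

So $r=0$, or $P$ avoids $T_{r-1}$. In both cases $P$ contains no edge of $T_r$. Swap $P$. Now
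$y_t$ misses $\alpha$, and $\alpha$ is not used on $T_r$. Also, $T$ remains a Tashkinov tree,
since $y_0$ still misses both $\alpha$ and $\beta$.

\step{Step 3}{We arrange that $\alpha$ is not used on $T$, and is missed by $y_t$ and by some
$y_\ell$ with $\ell<t$.}

If $r=t$, take $\ell=0$. Otherwise we move the missing color $\alpha$ from $y_0$ to $y_r$ (if
$r>0$), and then to $y_{r+1},\dots,y_{t-1}$ in turn. A move from $y_i$ to $y_j$ is made when
$y_i$ misses $\alpha$ and $\alpha$ is not used on $T_j$. To make it, take a spare color $\pi$ at
$y_j$, and swap the $\alpha,\pi$-component that joins $y_i$ to $y_j$, which exists by the Claim.

After the move, $T$ is a Tashkinov tree, and both $y_j$ and $y_t$ miss $\alpha$. The color
$\alpha$ is still not used on $T_j$, because $\pi$ was not. Since $j\ge r$, the edge $e_{j+1}$
is incident to $y_j$. So $\alpha$ is not used on $T_{j+1}$, and we can continue. (When $r=0$ we
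can start, because $T_1$ uses no color.) We finish with $\ell=t-1$.

\step{Step 4}{We recolor $e_t$.}

Let $e_t=y_py_t$. If $p=\ell$, let $\pi=\alpha$. Otherwise take a spare color $\pi$ at $y_p$, and
swap the $\alpha,\pi$-component of $y_t$. Neither color is used on $T$, so the Claim applies to
$y_\ell$ and $y_p$, in whichever order they occur. It shows that the swapped component avoids
$y_p$. So in both cases $y_p$ and $y_t$ miss a color $\pi\in Z$ that is not used on $T$.

Give $e_t$ the color $\pi$. If $t=1$, then we have colored $e$, contrary to Lemma~\ref{lem:undo}.
So $t\ge2$. The old color $\delta$ of $e_t$ is missed by some $y_s$ with $s<t$, and $s\ne p$
because $e_t$ is incident to $y_p$. Now $y_p$ misses $\delta$ too. Since $\pi$ is not used on
$T_{t-1}$, this segment is still a Tashkinov tree. So it is a smaller bad tree, which is our
final contradiction.
\end{proof}

\begin{lem}\label{lem:tash}
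If $T$ is a tree of a state with $\card Z\le3L$, then $V(T)$ is elementary and
$\card{V(T)}<L$.
\end{lem}

\begin{proof}
Suppose not. Applying Lemma~\ref{lem:spare}(b) if $\card{V(T)}=L$, we get a bad tree of a state
with $\card Z\le3L+1$. Since $3L+1+L^2(L+2)\le2L^3$, we can apply Lemma~\ref{lem:round} $L^2$
times in succession. But the pair $(r,t)$ takes at most $L^2$ values, so it cannot decrease $L^2$
times.
\end{proof}

\section{The Adjacency Theorem}\label{sec:main}

To finish, we grow a tree with $L$ vertices. We first show that a closed tree has a color that
leaves it twice. The count is the standard one, but we must check that it survives the detaching
of edges.

\begin{lem}\label{lem:defective}
Let $T$ be a tree of a state $(H,\psi,Z)$ with $\card Z\le3L$, and suppose that $X=V(T)$ is
closed. Then $y_0$ misses some color, and some color appears on at least two edges of $H$ leaving
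$X$.
\end{lem}

\begin{proof}
If $y_0$ is low, then it misses a color by (S3). If $y_0$ is high, then it misses a color because
its degree in $H$ is at most $k$ and $e$ is uncolored.

Suppose that no color leaves $X$ twice. The set $X$ is closed, and by Lemma~\ref{lem:tash} it is
elementary. So, for each color, the edges of that color inside $X$ cover all but at most one vertex
of $X$. For a color missed by $y_0$, they cover all but exactly one. Thus $\card X$ is odd and,
counting $e$, we have
\[
\size{H[X]}=k\,\frac{\card X-1}2+1.
\]

Next we show that $\size{G[X]}\ge\size{H[X]}$. An edge of $H[X]$ that is not in $G$ has the form
$f^*=u_mu_1$, where $f=vu_1$ was detached at a vertex $v$ of Type~1. Choose
$\gamma\in C(v)\setminus Z$. By (S3), the vertex $u_m$ misses $\gamma$, and some edge $vu_1$ of $H$
has color $\gamma$. Since $u_m,u_1\in X$ and $X$ is closed, we get $v\in X$. So $f$ is an edge of
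$G[X]$, and the map $f^*\mapsto f$ proves the inequality.

Hence $\size{G[X]}>k\floor{\card X/2}$, which contradicts $\W(G)\le k$.
\end{proof}

The recoloring in the next proof is the one used in~\cite[Lemma~2]{CR}. Arguments of this kind go
back to~\cite{CYZ,Scheide}; see also~\cite{SSTF}. It requires a missing color, not used on the
tree, at a vertex that we do not get to choose. The Spare Color Lemma supplies that color.

\begin{thm}[Adjacency Theorem]\label{thm:main}
Let $G$ be a graph that is not exact, let $k=\chi'(G)-1$, and let $g=4k^{15/16}$.
Then $G$ has a vertex $v$ with $d(v)>k-g$ such that, for every $d\ge0$, fewer than
$d+g$ edges join $v$ to vertices of degree at most $d$.
\end{thm}

\begin{proof}
Suppose not, and adopt the setting of Section~\ref{sec:spare}. We show, for each $j$ with
$2\le j\le L$, that some state with $\card Z\le3j$ has a tree with $j$ vertices. The case $j=L$
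contradicts Lemma~\ref{lem:tash}. For $j=2$, take the state $(G,\vph,\emptyset)$ and the tree that
consists of $e$.

Let $T$ be such a tree with $j<L$ vertices, and let $X=V(T)$. If $X$ is not closed, then we extend
$T$ by an edge leaving $X$, and add the color of this edge to $Z$. So assume that $X$ is closed. By
Lemma~\ref{lem:defective}, the vertex $y_0$ misses a color $\tau$, and some color $\delta$ appears
on at least two edges leaving $X$. Add $\tau$ and $\delta$ to $Z$.

Let $P$ be the $\tau,\delta$-component of $y_0$. No vertex of $X$ misses $\delta$, since $X$ is
closed. By Lemma~\ref{lem:tash}, no vertex of $X$ other than $y_0$ misses $\tau$. So $P$ is a path
from $y_0$ to some vertex $z\notin X$. Let $w$ be the last vertex of $P$ in $X$, and let $P'$ be the
subpath from $w$ to $z$. The first edge of $P'$ leaves $X$, so its color is $\delta$. All other edges
of $P'$ have both ends outside $X$.

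Take a spare color $\pi$ at $w$. This affects neither $T$ nor the edges colored $\tau$ or $\delta$.
If an edge colored $\pi$ leaves $X$, then we extend $T$ by it. Otherwise neither $\tau$ nor $\pi$
appears on an edge leaving $X$, so we may exchange $\tau$ and $\pi$ on all edges with both ends
outside $X$. After this exchange, $P'$ is a $\pi,\delta$-component. Swap it.

No edge inside $X$ has changed color. The only change in the colors missed by vertices of $X$ is that
$w$ now misses $\delta$ in place of $\pi$. As $\pi$ is not used on $T$, the sequence $T$ is still a
Tashkinov tree. We recolored only one edge leaving $X$, so another edge leaving $X$ still has color
$\delta$, and we extend $T$ by it. We have added at most three colors to $Z$, which completes the
induction.
\end{proof}

\section{Consequences for line graphs}\label{sec:line}

We now prove that each of conditions (i)--(iii) from the Overview makes a graph exact.

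\begin{cor}\label{cor:edge}
Let $G$ be a graph that is not exact, and let $k=\chi'(G)-1$. Then $G$ has an edge $uv$ with
\[
d(v)>k-4k^{15/16}\qquad\text{and}\qquad d(u)>k-8k^{15/16}.
\]
In particular, a graph with maximum degree $\Delta$ is exact if no two of its vertices of degree more
than $\Delta-8\Delta^{15/16}$ are adjacent.
\end{cor}

\begin{proof}
Let $g=4k^{15/16}$. If $g>k$, then any edge will do. Otherwise the vertex $v$ from
Theorem~\ref{thm:main} has positive degree. Let $u$ be a neighbor of $v$ of largest degree. Taking
$d=d(u)$ gives $d(v)<d(u)+g$, so $d(u)>k-2g$. The last statement follows because $k=\Delta(G)$, by the
Goldberg--Seymour Theorem.
\end{proof}

When the multiplicity is large, we use a result of Rabern, quoted here as it appears
in~\cite[Theorem~10]{CR}.

\begin{thm}[\cite{Rabern}]\label{thm:rabern}
Let $G$ be a graph whose line graph $Q$ is vertex critical. Then
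\[
\chi(Q)\le\max\set{\omega(Q),\ \Delta(Q)+1-\frac{\mu(G)-1}2}.
\]
\end{thm}

\begin{cor}\label{cor:line}
Every graph $G$ with line graph $Q$ satisfies both
\begin{align*}
\chi(Q)&\le\max\set{\Delta(G),\ \W(G),\ \frac{\Delta(Q)+\mu(G)+3}2+6\Delta(Q)^{15/16}}
\quad\text{and}\\
\chi(Q)&\le\max\set{\Delta(G),\ \W(G),\ \frac{3\Delta(Q)+6}4+3\Delta(Q)^{15/16}}.
\end{align*}
\end{cor}

\begin{proof}
Deleting edges of $G$ does not increase either right side. So we may assume that $G$ is critical, and
that it is not exact. Let $k=\chi(Q)-1$. Then $k\le\Delta(Q)$, by greedy coloring. The edge $uv$ from
Corollary~\ref{cor:edge} has degree at least $d(u)+d(v)-\mu(G)-1$ in $Q$. Hence
\begin{equation}\label{eq:line}
\Delta(Q)>2k-12\Delta(Q)^{15/16}-\mu(G)-1,
\end{equation}
which gives the first bound.

A clique of $Q$ consists of edges at one vertex of $G$, or of edges within three vertices of $G$. So
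$\omega(Q)\le\max\set{\Delta(G),\W(G)}\le k$. Now Theorem~\ref{thm:rabern} gives
$\mu(G)\le2\Delta(Q)-2k+1$. Substituting this into~\eqref{eq:line} yields
\[
4k<3\Delta(Q)+2+12\Delta(Q)^{15/16},
\]
which gives the second bound.
\end{proof}

Corollary~\ref{cor:edge} and the first bound in Corollary~\ref{cor:line} are best possible, apart from
their error terms. For infinitely many $r$, Meredith~\cite{Meredith} constructed simple $r$-regular,
$r$-edge-connected graphs of even order with chromatic index $r+1$. These graphs are not exact, and
their line graphs satisfy $\chi(Q)=\frac12(\Delta(Q)+\mu(G)+3)$.

We do not know the best constant in the second bound, but it is at least $\frac35$. To see this, replace
each edge of the Petersen graph by $t$ parallel edges, where $t$ is odd. The resulting graph has
$\Delta=\W=3t$ and $\chi'>3t$ (see~\cite{Seymour}), while its line graph has maximum degree $5t-1$.

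We expect that Corollary~\ref{cor:edge} needs no error term.

\begin{conj}
A graph is exact if no two of its vertices of maximum degree are adjacent.
\end{conj}

This conjecture contains the Goldberg--Seymour Theorem, as one sees by adding to $G$ a disjoint star with
$\Delta(G)+1$ edges. Our method does not reach it, because Lemma~\ref{lem:undo} relies on a large stock of
color classes that are never changed.

\end{document}
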